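# The Dual of a Shellable Sphere Need Not Be Shellable

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A triangulated PL sphere has a dual cell decomposition. For the boundary of a convex polytope both decompositions are shellable. We ask whether, for a general sphere, shellability of either one forces shellability of the other, and show that both implications fail in every dimension $d\ge 3$. There is a shellable simplicial $d$-sphere whose dual is not even constructible, and there is a non-shellable simplicial $d$-sphere whose dual is shellable. In dimension $3$ the first failure is typical: among shellable spheres with $N$ facets, those with a shellable dual form an exponentially small fraction. We also give shellable $3$-spheres on which every generic simplexwise linear function has linearly many critical vertices. The proofs use two small spatial graphs, a $K_4$ with two knotted quadrilaterals and a $K_{2,3}$ with three.

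## 1. Introduction

Let $S$ be a simplicial PL $d$-sphere. Its *dual* $S^*$ is the regular cell decomposition with one $(d-k)$-cell for each $k$-simplex of $S$. We study whether shellability passes between $S$ and $S^*$. For boundaries of polytopes it does, since a polytope and its polar are both shellable [BrM71]. By Steinitz's theorem this covers all $d\le 2$. For larger $d$ there are two questions.

(1) If $S$ is shellable, must $S^*$ be shellable?

(2) If $S^*$ is shellable, must $S$ be shellable?

Recall from [Bj84] that a *shelling* of a pure $d$-dimensional regular cell complex is an ordering $\sigma_1,\dots,\sigma_N$ of its facets, arbitrary if $d=0$, and otherwise subject to two conditions. The boundary of $\sigma_1$ is shellable. For $j>1$ the intersection of $\sigma_j$ with the earlier facets is the union of a nonempty initial segment of a shelling of $\partial\sigma_j$. For a simplicial complex this just says that the intersection is a nonempty union of $(d-1)$-faces.

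A nonempty pure $d$-complex is *constructible* if $d=0$, or it is a single cell with constructible boundary, or it is the union of two constructible $d$-complexes meeting in a constructible $(d-1)$-complex. Shellable complexes are constructible.

Our first result answers (1) negatively, even with this weaker conclusion.

**Theorem 1.1.** *For each $d\ge 3$ there is a shellable simplicial $d$-sphere whose dual is not constructible, and hence not shellable.*

The answer to (2) is also negative. This needs a separate construction, since the dual of a simplicial sphere is almost never simplicial.

**Theorem 1.2.** *For each $d\ge 3$ there is a simplicial PL $d$-sphere that is not shellable and whose dual is shellable.*

In §4 we measure the failure of (1) in dimension $3$ in two ways. The first concerns its frequency.

**Theorem 1.3.** *There is a constant $\theta<1$ such that, for all large $N$, at most a fraction $\theta^N$ of the isomorphism classes of shellable simplicial $3$-spheres with $N$ facets have a constructible dual.*

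The second concerns its size. To order the facets of $S^*$ is to order the vertices of $S$, as a generic simplexwise linear function does. The *lower link* and *upper link* of a vertex are the subcomplexes of its link induced on the earlier and the later vertices. A vertex with disconnected lower link is a critical point of the function. A shelling of the dual of a $3$-sphere has no such vertex.

**Theorem 1.4.** *There are a constant $c>0$ and shellable simplicial $3$-spheres with $n$ vertices, for arbitrarily large $n$ and with uniformly bounded vertex degrees, in which every vertex ordering has at least $cn$ vertices with disconnected lower link.*

By comparison, every shellable sphere has a discrete Morse function with only two critical cells [Ch00].

These questions arise in the theory of lexicographic shellability. Björner and Wachs [BW83] showed that $S$ is shellable exactly when its face lattice is dual CL-shellable, and that $S^*$ is shellable exactly when that lattice is CL-shellable. The two conditions are carried as separate hypotheses in work on spheres, recently in Hinman's results on face numbers and fatness [Hi24], [Hi25]. We know of no published example of a sphere satisfying only one of them. Theorems 1.1 and 1.2 show that they are independent, already for the face lattices of simplicial spheres.

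The use of knots to obstruct shellability has a long history; for spheres see Lickorish [Li91] and Hachimori and Ziegler [HZ00]. The closest results concern a knot of bridge number $b$ formed by $e$ edges of a $3$-sphere $S$. Ehrenborg and Hachimori [EH01] proved the sharp inequality $e\ge 2b$ when $S$ is shellable. Armentrout [Ar94] proved the corresponding inequality for shellable cell partitionings such as $S^*$. As the two inequalities agree, they cannot separate $S$ from $S^*$. We therefore examine the case $e=4$, $b=2$, where a knot constrains the order of its *edges* in one setting and of its *vertices* in the other. Benedetti and Menara [BM26] recently used links of several knots to obtain a different separation, between constructible and shellable spheres.

## 2. Obstructions

In this section $S$ is a triangulated $3$-sphere. A *quadrilateral* is a cycle of four edges. We call a cycle $C$ *knotted* if $\pi_1(S\setminus C)$ is not cyclic. The first three lemmas refine the arguments of [Ar94], [EH01] and [HZ00], by recording where each generator of this group appears.

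The facet $v^*$ of $S^*$ is the star of $v$ in the barycentric subdivision. It misses $C$ if $v\notin C$. If $v\in C$, it meets $C$ in the cone from $v$ over two points of $\partial v^*$, each interior to a $2$-cell of $S^*$. In that case $\pi_1(v^*\setminus C)\cong\mathbb Z$, generated by a meridian around either point. For a set $X$ of vertices, write $X^*=\bigcup_{v\in X}v^*$.

**Lemma 2.1.** *If $S^*$ is constructible, then each subgraph $K_4$ of $S$ contains at most one knotted quadrilateral.*

**Proof:** A construction of $S^*$ gives a binary tree of vertex sets, with the full vertex set at the root and singletons at the leaves. Each set $X$ that is not a leaf is partitioned into two sets $Y,Z$ for which $F=Y^*\cap Z^*$ is a connected $2$-complex. By induction and van Kampen's theorem, each $X^*$ is simply connected.

Suppose that $C$ is a cycle meeting every set of the tree in consecutive vertices of $C$, possibly none or all of them. We claim that whenever $X$ meets $C$, the group $\pi_1(X^*\setminus C)$ is generated by one meridian. Any meridian then generates it, because $C\cap X^*$ is connected and so its meridians are conjugate up to inversion.

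The claim holds at the leaves. Let $X=Y\sqcup Z$. The set $F\setminus C$ is connected, since only finitely many interior points of $2$-cells have been removed. If $Z$ misses $C$, van Kampen's theorem makes $\pi_1(X^*\setminus C)$ a quotient of $\pi_1(Y^*\setminus C)$, and the case in which $Y$ misses $C$ is symmetric. If both meet $C$, then an edge of $C$ joins $Y$ to $Z$. Its meridian lies in $F$ and generates the groups on both sides, so it generates $\pi_1(X^*\setminus C)$. This proves the claim. At the root it says that $C$ is not knotted.

Now let $P$ be the vertex set of a $K_4$. Among the sets of the tree containing at least two points of $P$, choose a minimal one. It contains exactly two, say $u$ and $v$. Sets of the tree are nested or disjoint, so any that meets $P$ in exactly two points meets it in $\{u,v\}$ or in the complementary pair. Both quadrilaterals through the edge $uv$ therefore satisfy the hypothesis of the claim. $\blacksquare$

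For an arbitrary vertex ordering, let $\kappa(v)$ be the number of components of the lower link of $v$. A *local minimum* of a cycle is a vertex that precedes both of its neighbors on the cycle.

**Lemma 2.2.** *Let $L$ be a union of disjoint cycles of $S$, having $m$ local minima in all. Then the least number of generators of $\pi_1(S\setminus L)$ is at most*
$$m+\sum_v\max(\kappa(v)-1,\,0).$$

**Proof:** Add the sets $v^*\setminus L$ in order, and follow the total number of generators needed for the components of their union. The cell $v^*$ meets the earlier cells in a $2$-complex with $\kappa(v)$ components. Each of these stays connected when $L$ is removed.

If $\kappa(v)=0$ a new component appears, and it needs a generator only if $v$ is a local minimum of $L$. Otherwise glue first along one component, chosen to meet $L$ if any does. This adds no generator unless $v$ is a local minimum of $L$, when it adds at most one. Gluing along each further component adds at most one generator. $\blacksquare$

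We turn to shellings $\sigma_1,\dots,\sigma_N$ of $S$ itself. Put $B_j=\sigma_1\cup\dots\cup\sigma_j$, which is a ball for $j<N$. An edge is *buried at time $j$* if every facet containing it lies in $B_j$.

**Lemma 2.3.** *If $C$ is a knotted quadrilateral, then in every shelling of $S$ there is a time at which the buried edges of $C$ are exactly two opposite edges.*

**Proof:** Suppose not. Then the buried edges of $C$ always form a connected graph, possibly empty. Let $H_j$ be the image of $\pi_1(B_j\setminus C)$ in $\pi_1(S\setminus C)$, with base point inside $\sigma_1$. We show that every $H_j$ is cyclic, which is a contradiction for $j=N$.

Each $\sigma_j\setminus C$ is contractible. So $H_1$ is trivial, and $H_j=H_{j-1}$ whenever $\Delta\setminus C$ is connected, where $\Delta=\sigma_j\cap B_{j-1}$. This includes $j=N$, since a knotted cycle cannot lie in $\partial\sigma_N$. There are only two other cases:

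- $\Delta$ consists of two triangles, and their common edge is in $C$;
- $\Delta$ consists of three triangles, and two of its three interior edges are in $C$.

In both cases $\Delta\setminus C$ has two components, and the edges just named are the edges of $C$ that become buried at time $j$. Let $e$ be any one of them. Its meridian crosses $\sigma_j$ from one component of $\Delta\setminus C$ to the other. Hence $H_j$ is generated by $H_{j-1}$ and this meridian, joined to the base point by any path in $B_{j-1}\setminus C$.

If no edge of $C$ was buried earlier, then $H_{j-1}$ is trivial and $H_j$ is cyclic. Otherwise connectedness lets us choose $e$ to share a vertex $w$ with a previously buried edge $e'$ of $C$. Let $\Lambda$ be a small copy of the link sphere around $w$, and take both meridians on $\Lambda$. The set $(\Lambda\cap B_{j-1})\setminus C$ is connected and contains the meridian of $e'$. Its fundamental group therefore maps onto that of the annulus $\Lambda\setminus C$. So the new generator already lies in $H_{j-1}$. $\blacksquare$

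Finally we need a way to recognize shellings of a dual. In any dimension, the boundary of $v^*$ is the dual of the link of $v$, and two facets of the dual meet in a ridge or not at all. Call a vertex ordering a *vertex shelling* if it shells the dual. In positive dimension this means that every vertex but the first has an earlier neighbor, and that every vertex link has a vertex shelling beginning with the earlier neighbors.

**Lemma 2.4.** *A vertex ordering of a triangulated $3$-sphere is a vertex shelling if every vertex except the first and last has nonempty connected lower and upper links.*

**Proof:** Let the vertices of a triangulated $2$-sphere be partitioned into nonempty sets $Y,Z$ inducing connected graphs. It suffices to find a vertex shelling of this sphere that begins with $Y$. For the links of the first and last vertices, take $Y$ to be any singleton.

Contract $Z$ to one vertex. The resulting graph has no cut vertex, so it has an ordering, ending at the contracted vertex, all of whose initial and final segments are connected. This is the $st$-ordering of [LEC67]. Use it to order $Y$, and order $Z$ in the same way by contracting $Y$ and placing it first. In the combined ordering all initial and final segments are connected.

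The earlier neighbors of each vertex now form an interval of its link cycle. Otherwise a cycle through that vertex and earlier ones would separate two later vertices. A cycle has a vertex shelling beginning with any interval, so the lemma follows. $\blacksquare$

## 3. Constructions in Dimension Three

We use the standard description of two-bridge knots; see [BuZ03, Chapter 12]. View a sphere with four marked points as the quotient of $\mathbb R^2$ by the maps $x\mapsto\pm x+2z$, $z\in\mathbb Z^2$. Pairs of disjoint arcs joining the marked points in pairs are classified up to isotopy by their *slopes*, the primitive vectors $r\in\mathbb Z^2$ up to sign. The pairing of the points is determined by $r$ modulo $2$.

If $r$ and $s$ give different pairings, then $\det(r,s)$ is odd. Passing the arcs of one slope over those of the other gives a two-bridge knot of determinant $|\det(r,s)|$. Its group maps onto the dihedral group of order $2|\det(r,s)|$, so it is knotted when $|\det(r,s)|>1$. The Dehn twist about a curve separating two arcs of slope $g$ acts by
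$$r\longmapsto r\pm2\det(g,r)\,g. \tag{3.1}$$

Both constructions build up tetrahedra over a triangle $T$ in the plane. A *pile* is a simplicial complex containing $T$ as a face, together with a PL identification with a region
$$\{(p,t):p\in T,\ 0\le t\le f(p)\}.$$
Here $f\ge0$ is PL and vanishes on $\partial T$, the face $T$ is the base, and the graph of $f$ is a subcomplex, called the *roof*. We start from $T$ itself, with $f=0$.

Let $D$ be a disk subcomplex of the roof, and attach a triangulated $3$-ball $A$ that meets the pile exactly in $D\subset\partial A$. Let $D'$ be the complementary disk in $\partial A$. The result is again a pile. Moreover, *the vertical projection of $D'$ may be any PL homeomorphism onto the projection of $D$ that agrees with the old projection on $\partial D$*. To see this, raise $f$ over the interior of $D$, and identify $A$ with the added region by extending the prescribed homeomorphism of their boundaries.

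A *cone move* is the case $A=w*D$, with $w$ a new vertex. Triangulated disks are shellable. Hence the tetrahedra of $A$ can be added so that each meets the preceding complex in a nonempty union of triangles. We say that a pile built entirely in this manner is *shelled from $T$*.

A cone move over one triangle, or over the two triangles at an edge, performs a stellar subdivision of the roof. It subdivides no face of the pile. We will use the following consequence.

$(*)$ *Let $W$ be a subcomplex of the roof containing $\partial T$. Any compact polyhedron in the roof that is disjoint from $W$ can be made a subcomplex, in projection, by cone moves that leave $W$ and all roof vertices in the roof.*

Indeed, derived subdivisions relative to $W$ first make the simplicial neighborhood of $W$ miss the polyhedron. On the remaining subcomplex, apply the fact that any subpolyhedron is triangulated by a suitable iterated derived subdivision [Hu69, Chapter I]. Derived subdivisions are composites of stellar ones.

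The next lemma extends to graphs the realizations of knots in [HZ00] and [EH01].

**Lemma 3.1.** *Draw a finite simple graph $G$ in the plane in general position, with each edge a simple polygonal arc. Order the edges, and let later edges cross over earlier ones. There is a triangulation $Q$ of a tetrahedron, with unsubdivided boundary and shelled from one boundary triangle, whose interior contains this spatial graph with every edge unsubdivided.*

**Proof:** Use cone moves to produce many roof triangles, and then put one new vertex over each of $|V(G)|$ distinct triangles. These vertices are pairwise nonadjacent. Place the drawing inside $T$ with its vertices at their projections.

We insert the edges in order. Let the next edge be $xy$, drawn as an arc $\alpha$. Choose a polygonal disk $R$ in the interior of $T$ that has $\alpha$ as a spanning arc and contains no other vertex of $G$. By $(*)$ we may assume that $R$ is the projection of a disk subcomplex $D$ of the roof. Now take three steps.

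(1) Cone over $D$ with a new vertex $w$.

(2) The path $xwy$ cuts the disk $w*\partial D$ into two disks. Cone over one of them with a new vertex $w'$.

(3) Attach the tetrahedron $xyww'$ along the roof triangles $xww'$ and $yww'$.

Since $xy$ was not yet an edge, the last tetrahedron meets the preceding complex in exactly these two triangles. So the pile remains simplicial and shelled from $T$. No other edge between vertices of $G$ has been created.

The three steps together attach a ball along $D$, and $xy$ is a spanning arc of its upper disk $D'$. Choose the projection of $D'$ so that $xy$ lies over $\alpha$. The vertices of $G$ stay in the roof. Because $f$ only increases, $xy$ lies above each earlier edge that it crosses.

When all edges are present, cone over the whole roof with a vertex $z$. The resulting ball $Q$ has boundary $T\cup(z*\partial T)$, as required. $\blacksquare$

Suppose that a facet in a shelling of a $3$-sphere meets the earlier facets in exactly one triangle. Replacing that facet by $Q$, with $T$ as that triangle, gives another shellable simplicial sphere. The tetrahedra of $Q$ take the place of the old facet in the ordering, and the later facets attach as before.

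**Proof of Theorem 1.1 for $d=3$:** On the sphere with four marked points, draw the pairs of arcs with slopes
$$(1,0),\qquad(0,1),\qquad(3,5),$$
in this order. These slopes give the three different pairings, so the six arcs form a drawing of $K_4$. Remove a point off the drawing to make it planar. The three quadrilaterals have determinants $1$, $3$ and $5$, so two of them are knotted.

Lemma 3.1 gives a ball $Q_0$ containing this graph. Substitute $Q_0$ for the second facet in a shelling of the boundary of the $4$-simplex. The resulting sphere is shellable, and by Lemma 2.1 its dual is not constructible. $\blacksquare$

**Proof of Theorem 1.2 for $d=3$:** We construct a sphere with a vertex shelling that contains a $K_{2,3}$ whose three quadrilaterals are all knotted. The parts of this graph will be $\{a,c\}$ and $\{x_1,x_2,x_3\}$.

(1) By cone moves, obtain two disjoint triangles in the interior of the roof. Call the first $au_1u_2$. For $k=1,\dots,9$, cone over $au_ku_{k+1}$ with a new vertex $u_{k+2}$. The triangles $u_ku_{k+1}u_{k+2}$, $3\le k\le9$, form a disk $E$ in the roof, and $a*E$ lies in the pile. This disk contains three disjoint triangles
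$$A_1=u_3u_4u_5,\qquad A_2=u_6u_7u_8,\qquad A_3=u_9u_{10}u_{11}.$$
Do the same at a vertex $c$ of the second triangle, obtaining a disk $E'$ with triangles $C_1,C_2,C_3$. Call these six triangles *windows*, and mark their centers.

(2) Work in the projection, with indices modulo $3$. Choose three disjoint arcs joining the center of $A_i$ to that of $C_i$. Also choose three disjoint disks $U_i$, where the marked points in $U_i$ are exactly the centers of $A_i$ and $C_{i+1}$. Apply to the arcs the $M$th powers of the Dehn twists about all three curves $\partial U_i$, and call the resulting disjoint arcs $\alpha_i$.

Fix $i$, and retain only the four marked points with indices $i$ and $i+1$. Join the two in $E$ by an arc $\beta_i\subset E$, and the two in $E'$ by an arc $\beta_i'\subset E'$. Let $s$ be the slope of this pair. Let $r$ be the slope of the two untwisted arcs, and $g$ the slope defined by $\partial U_i$. These three slopes give different pairings. The other two twists are now isotopically trivial, since their disks contain only one retained point. By (3.1), the determinant of $s$ with the slope of $\alpha_i\cup\alpha_{i+1}$ is
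$$\det(s,r)\pm2M\det(g,r)\det(s,g). \tag{3.2}$$
Both determinants in the product are odd. Choose $M$ so large that (3.2) has absolute value greater than $1$ for all three $i$.

(3) After an isotopy of the arcs, there are disjoint polygonal disks $R_i$ in the interior of $T$ that miss the projections of $a$ and $c$, with $A_i\cup\alpha_i\cup C_i$ interior to $R_i$. Use $(*)$ to make them subcomplexes while keeping the windows in the roof. Cone over $R_i$ with a new vertex $x_i$. Finally, cone over the entire boundary of the pile to obtain a $3$-sphere $S_0$.

Order its vertices by creation, starting with those of $T$. Except at the first and last vertices, every lower link is a point, an edge or a disk. The upper link is a deformation retract of the complement of the lower link, so it too is nonempty and connected.

(4) A window $A_i=pqr$ lies in the tetrahedra $apqr$ and $x_ipqr$, and $ax_i$ is not an edge. Replace these two tetrahedra by
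$$ax_ipq,\qquad ax_iqr,\qquad ax_irp.$$
Make this bistellar flip at all six windows, using $c$ in place of $a$ at $C_i$. Call the resulting sphere $S$.

The flips preserve the connectedness of lower and upper links. Indeed, $a$ precedes $p,q,r$, which precede $x_i$. In the link of $a$, a triangle of later vertices is subdivided by a later vertex, and the situation at $x_i$ is symmetric. In the link of $p$, the edge $qr$ is replaced by $ax_i$. If $q$ and $r$ both precede $p$ they remain joined through $a$, and if both follow $p$ they remain joined through $x_i$. The same holds at $q$ and $r$. By Lemma 2.4, $S^*$ is shellable.

The six new edges form a $K_{2,3}$. Under the natural identification of $|S|$ with $|S_0|$, each runs from $a$ or $c$ through the center of a window to some $x_i$. The window centers thus cut the quadrilateral $a\,x_i\,c\,x_{i+1}$ into four arcs. Move the arcs through $a$ and $c$ across the cones $a*\beta_i$ and $c*\beta_i'$, until they lie just beneath $\beta_i$ and $\beta_i'$. Move the other two across $x_i*\alpha_i$ and $x_{i+1}*\alpha_{i+1}$, until they lie just above $\alpha_i$ and $\alpha_{i+1}$. Each of these cones meets the knot only in its own arc. We obtain the two-bridge knot whose determinant is the absolute value of (3.2). All three quadrilaterals are therefore knotted.

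Suppose that $S$ had a shelling. Say that $x_i$ has *type $a$* if $ax_i$ is buried strictly before $cx_i$, and *type $c$* if the reverse holds. By Lemma 2.3, in each pair $x_i,x_j$ one vertex has type $a$ and the other has type $c$. This is impossible for three vertices. $\blacksquare$

## 4. Quantitative Bounds

Both results use many copies of the ball $Q_0$. The counting argument follows the method of Bender, Gao and Richmond for submaps of maps [BGR92].

**Proof of Theorem 1.3:** Let $s_N$ count the isomorphism classes of shellable $3$-spheres with $N$ facets, and let $a_N$ count those with a constructible dual. Shellable spheres are locally constructible, so $s_N$ grows at most exponentially [DJ95], [BZ11].

We first check that $\lambda=\lim s_N^{1/N}$ exists. The connected sum of two shelled spheres, along the last facet of one and the first facet of the other, is shellable. The summands are recovered from the four gluing vertices and a choice of side. A $3$-sphere has no more vertices than facets, so
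$$s_Ns_M\le2(N+M)^4\,s_{N+M-2}. \tag{4.1}$$
Put $t_N=s_{N+2}$. There are shellable spheres with $5$ and with $9$ facets, so (4.1) gives $t_N>0$ for $N\ge12$. Repeated doubling in (4.1) gives
$$\log t_{2^kN}\ge2^k\bigl(\log t_N-O(\log N)\bigr),$$
uniformly in $k$. Write a large $n$ as a sum of distinct numbers $2^kN$ and a remainder in $[12,N+12)$. Applying (4.1) a further $O(\log n)$ times yields
$$\liminf_{n\to\infty}\frac{\log t_n}{n}\ \ge\ \frac{\log t_N-O(\log N)}{N}.$$
Letting $N\to\infty$ shows that the limit exists.

Next consider any facet $\sigma$ other than the first in a shelling. List its triangles as $T_1,\dots,T_4$, starting with those shared with earlier facets. Subdivide $\sigma$ by a new vertex $z$. Replacing $\sigma$ by $z*T_1,\dots,z*T_4$ gives a shelling, in which $z*T_1$ is attached along exactly one triangle. We may therefore replace $z*T_1$ by $Q_0$. Let $Q_1$ be the resulting triangulation of $\sigma$, and let $q$ be its number of tetrahedra.

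For each sphere $S$ counted by $a_N$, fix a shelling, choose $m$ facets other than the first, and replace each by $Q_1$ in this way. This produces a shellable sphere $S'$ with $N+(q-1)m$ facets.

We bound the number of choices that lead to a given $S'$. By Lemma 2.1, $S$ has no subcomplex isomorphic to $Q_1$. So every such subcomplex of $S'$ uses one of the $qm$ inserted tetrahedra. An embedding of $Q_1$ is determined by its restriction to one tetrahedron, so each tetrahedron of $S'$ lies in at most $24q$ copies. Hence $S'$ contains at most $bm$ copies, where $b=24q^2$. The inserted copies can be specified in at most $2^{bm}$ ways. They determine $S$, and they determine the chosen facets up to one of at most $24N$ automorphisms. Therefore
$$a_N\binom{N-1}{m}\le24N\cdot2^{bm}\,s_{N+(q-1)m}.$$
Take $m=\lfloor\varepsilon N\rfloor$ and use $\binom{N-1}{m}\ge\left(\frac{N-1}{m}\right)^m$. This gives
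$$\limsup_{N\to\infty}a_N^{1/N}\le\lambda\left(\varepsilon\,2^b\lambda^{q-1}\right)^{\varepsilon}.$$
For small $\varepsilon>0$ the right side is less than $\lambda$, and the theorem follows. $\blacksquare$

**Proof of Theorem 1.4:** Start with the boundary of the stacked $4$-ball whose facets are $\{i,\dots,i+4\}$, $1\le i\le k$. This is a shellable $3$-sphere with $k+4$ vertices, each of degree at most $8$. In a shelling, each vertex outside the first facet arrives with a facet attached along exactly one triangle. Replace these $k$ facets by copies of $Q_0$. The resulting sphere $S$ is shellable, has $n=O(k)$ vertices, and has vertex degrees at most an absolute constant $\delta$.

Fix any vertex ordering. In each copy of $K_4$, only one quadrilateral has two local minima, namely the one in which the two earliest vertices are opposite. So we can choose in each copy a knotted quadrilateral with a single local minimum. Let $L$ be the union of these $k$ knots.

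The knots lie in disjoint balls, so $\pi_1(S\setminus L)$ is a free product of $k$ non-cyclic groups. By Grushko's theorem it needs at least $2k$ generators. Lemma 2.2 then gives
$$\sum_v\max(\kappa(v)-1,\,0)\ge k.$$
Each term is at most $\delta$, so at least $k/\delta$ vertices have disconnected lower link. $\blacksquare$

## 5. Higher Dimensions

The remaining cases follow by suspension. Let $\Sigma S$ be the suspension of $S$, with poles $p_-$ and $p_+$. The link of each pole is $S$.

**Proof of Theorem 1.1 for $d\ge4$:** If $S$ is shellable then so is $\Sigma S$: shell $p_-*S$ and then $p_+*S$. The dual of $\Sigma S$ has a facet with boundary $S^*$, and every facet of a constructible complex has constructible boundary. So the dual of $\Sigma S$ is not constructible when $S^*$ is not. Induct on $d$. $\blacksquare$

**Proof of Theorem 1.2 for $d\ge4$:** Links in a shellable simplicial complex are shellable, so $\Sigma S$ is not shellable when $S$ is not.

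It remains to show that a vertex shelling $v_1,\dots,v_n$ of $S$ gives a vertex shelling $p_-,v_1,\dots,v_n,p_+$ of $\Sigma S$. This is clear when $S$ has dimension $0$, and we induct on the dimension. Every vertex after $p_-$ has an earlier neighbor, and the given ordering of $S$ serves for the links of the poles. The link of $v_j$ is the suspension of its link in $S$. By induction it has a vertex shelling that begins with $p_-$, followed by the earlier neighbors of $v_j$ in $S$. These are exactly the earlier neighbors of $v_j$ in $\Sigma S$. $\blacksquare$

**Remarks.** (1) We have not tried to make the examples small. The least number of vertices for which either implication fails remains to be determined.

(2) For $d\ge4$ our examples fail because a vertex link fails. We do not know whether a shellable $4$-sphere can have a non-shellable dual when the duals of all its vertex links are shellable.
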